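\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{fthm}{Theorem}[section]
\newtheorem{flemma}{Lemma}[section]
\newtheorem{fcor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{fdefi}{Definition}[section]
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title[General Inverse $\sigma_k$ Equations and the Aubin--Yau Estimate]{On General Inverse $\sigma_k$ Equations and the Aubin--Yau Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's theorem that a strictly $\Upsilon$-stable general inverse $\sigma_k$ equation with a $C$-subsolution has a unique solution. The proof rests on one concavity inequality, obtained by averaging two eigenvalues at a time. This inequality contains the convexity of the level sets, and it lets the second order estimate of Aubin and Yau go through. No gradient estimate, Liouville theorem or Alexandroff--Bakelman--Pucci estimate is needed, nor is the Calabi--Yau theorem.
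\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\ge2$. Given a smooth closed real $(1,1)$-form $X$, we look for $X_u=X+\ddbar u$ solving the \emph{general inverse $\sigma_k$ equation}
\begin{equation}\label{eq:main}
X_u^n=\sum_{k=1}^{n-1}c_k\binom nk X_u^k\wedge\omega^{n-k}+c_0(z)\,\omega^n .
\end{equation}
Here $c_1,\dots,c_{n-1}$ are real constants of either sign and $c_0$ is a smooth function. In terms of the eigenvalues $\lambda$ of $\omega^{-1}X_u$, the equation at a point says that
\begin{equation}\label{eq:poly}
f(\lambda)=\lambda_1\cdots\lambda_n-\sum_{k=0}^{n-1}c_k\sigma_k(\lambda)
\end{equation}
vanishes, where $\sigma_k$ is the $k$-th elementary symmetric polynomial.

The first example is the complex Monge--Amp\`ere equation, solved by Yau \cite{Yau}. Song--Weinkove \cite{SW} treated the J-equation, and Fang--Lai--Ma \cite{FLM} and Collins--Sz\'ekelyhidi \cite{CS} treated equations with non-negative coefficients. Mixed signs occur in the deformed Hermitian--Yang--Mills (dHYM) equation. Collins--Jacob--Yau \cite{CJY} solved it in the supercritical phase under a strengthened subsolution condition, and conjectured that a $C$-subsolution in the sense of Guan \cite{Guan} and Sz\'ekelyhidi \cite{Sze} is enough. After the low-dimensional results \cite{Pin,LinD}, Lin \cite{LinS} proved the conjecture by solving all equations in the following class.

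\begin{fdefi}[$\Upsilon$-stableness, Lin \cite{LinC,LinS}]
The polynomial \eqref{eq:poly} is \emph{$\Upsilon$-stable} if some connected component $\Gamma^n$ of $\{f>0\}$ lies in a translate of the positive orthant. Let $\Gamma^k$ be the projection of $\Gamma^n$ to the first $k$ coordinates, and let $\Upsilon_1$ be the set of $\lambda\in\mathbb R^n$ such that any $n-1$ entries of $\lambda$, in any order, form a point of $\Gamma^{n-1}$. We call $f$ \emph{strictly $\Upsilon$-stable} if moreover $\partial\Gamma^n\subset\Upsilon_1$.

Equation \eqref{eq:main} is \emph{strictly $\Upsilon$-stable} if its polynomial is so at each point of $M$. The form $X$ is a \emph{$C$-subsolution} if the eigenvalues of $\omega^{-1}X$ lie in $\Upsilon_1$ at each point.
\end{fdefi}

We give a new proof of the main result of \cite{LinS}, which is Theorem~1.4 there.

\begin{fthm}[Solvability]\label{thm:main}
Suppose that \eqref{eq:main} is strictly $\Upsilon$-stable, that $X$ is a $C$-subsolution, and that
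\begin{equation}\label{eq:int}
\int_MX^n=\sum_{k=1}^{n-1}c_k\binom nk\int_MX^k\wedge\omega^{n-k}+\int_Mc_0\,\omega^n .
\end{equation}
Then exactly one smooth form $X_u\in[X]$ solves \eqref{eq:main}.
\end{fthm}

\begin{fthm}[Solvability of the dHYM equation]\label{thm:dhym}
Let $(n-2)\pi/2<\theta<n\pi/2$. Suppose that $\Im\bigl(e^{-\sqrt{-1}\theta}\int_M(\omega+\sqrt{-1}X)^n\bigr)=0$, and that the eigenvalues $\mu$ of $\omega^{-1}X$ satisfy $\sum_{j\ne i}\arctan\mu_j>\theta-\pi/2$ for all $i$ at every point. Then exactly one smooth form $X_u\in[X]$ satisfies $\sum_j\arctan\lambda_j=\theta$.
\end{fthm}

We know of two earlier proofs of Theorem~\ref{thm:main}. Lin's proof starts from his convexity theorem \cite{LinC} and deforms the coefficients to those of the Monge--Amp\`ere equation. The recent proof of Fang--Ma \cite{FMS}, which also covers equations of degree less than $n$, is the closest to ours. It takes concavity from their theory of G\aa rding and ideal G\aa rding polynomials \cite{FMG,FMI}, and deforms the class by multiples of $\omega$. Both proofs establish a $C^0$ estimate first, then bound the complex Hessian by the square of the gradient in the manner of \cite{HMW,Sze}, and then bound the gradient by a blow-up argument and a Liouville theorem as in \cite{DK}.

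We replace the convexity theory and this chain of estimates by one inequality. Replacing $X$ by $X-c_{n-1}\omega$ translates all the sets above and makes $c_{n-1}=0$. \emph{We assume this normalization from now on.} Then $\Gamma^n$ lies in the positive orthant. For an explicit constant $\varepsilon\ge0$, positive in the strict case, we show that $F=\log(f+\varepsilon)$ satisfies
\begin{equation}\label{eq:key}
\sum_{i,j}F_{ij}\xi_i\xi_j+\frac{F_1}{\lambda_1}\,\xi_1^2\le0\qquad\text{for }\xi\in\mathbb R^n\text{ and }\lambda\in\Gamma^n\text{ with }\lambda_1=\max_i\lambda_i .
\end{equation}
Subscripts on functions of $\lambda$ denote partial derivatives. The proof imitates the classical proof of the AM--GM inequality \cite{HLP}. Two eigenvalues are moved towards each other while $f$ stays fixed, until only a function of two variables is left.

The second term in \eqref{eq:key} is exactly what the computation of Aubin \cite{Aub} and Yau \cite{Yau} requires. That computation gives $X_u\le Ce^{A(u-\inf u)}\omega$ directly, and the $C^0$ estimate is a short consequence. This is the route taken for the J-equation by Weinkove \cite{Wei} and Song--Weinkove \cite{SW}. Strengthened concavity inequalities were used for non-negative coefficients in \cite{FLM,CS}, and the ordinary concavity of $\log f$ is proved in \cite{FMI}. To our knowledge, \eqref{eq:key} in this generality and its proof by averaging are new. Besides linear elliptic theory and Schur's theorem on the diagonal of a Hermitian matrix, we quote only the Evans--Krylov estimate.

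Section~\ref{sec:2} contains the algebra and the proof of \eqref{eq:key}. Section~\ref{sec:3} derives the a priori estimates. In Section~\ref{sec:4} we run the method of continuity and prove both theorems.

\section{Preliminaries}\label{sec:2}

\subsection{Notations and Properties of $\Upsilon$-stable Polynomials}
Write $\one=(1,\dots,1)$ and let $e_i$ be the standard basis. The vectors $\lambda_{;i}$ and $\lambda_{;i,j}$ are obtained from $\lambda$ by deleting the indicated entries. An \emph{upper set} is a set that is preserved when entries are increased. The facts in this subsection are known \cite{LinC,FMG}, and we include their short proofs.

\begin{flemma}\label{lem:cones}
Let $f$ be $\Upsilon$-stable.
\begin{enumerate}
\item $\Gamma^n$ is unique, it is a symmetric upper set, and $f_i>0$ on it for all $i$.
\item If $n\ge2$, then $f_n$ is $\Upsilon$-stable of degree $n-1$ with component $\Gamma^{n-1}$, and
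\[
\Gamma^n=\{\lambda:\lambda_{;n}\in\Gamma^{n-1},\ f(\lambda)>0\}.
\]
\item $\Gamma^n$ lies in the positive orthant.
\end{enumerate}
\end{flemma}

\begin{proof}
(1) The polynomial $f$ is affine in each variable. If $f_i(\lambda)\le0$ at some $\lambda\in\Gamma^n$, then the ray $\lambda-se_i$, $s\ge0$, lies in $\Gamma^n$, which is impossible. So $f_i>0$, and the ray $\lambda+se_i$ lies in $\Gamma^n$. Hence $\Gamma^n$ is an upper set. Any two non-empty upper sets meet, which gives uniqueness and therefore symmetry.

(2) The connected set $\Gamma^{n-1}$ lies in a component $U$ of $\{f_n>0\}$. The set $\{\lambda_{;n}\in U,\ f>0\}$ is the region above a continuous graph over $U$. It is connected and contains $\Gamma^n$, so it equals $\Gamma^n$. Projecting gives $U=\Gamma^{n-1}$.

(3) By (2), $\Gamma^1$ is the component for $f_{2\cdots n}=\lambda_1$, namely $(0,\infty)$. Now use symmetry.
\end{proof}

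From now on $n\ge 2$. By the lemma, $\Upsilon_1=\{\lambda:\lambda_{;i}\in\Gamma^{n-1}\text{ for all }i\}$ is an open symmetric upper set in the positive orthant. It contains $\Gamma^n$ and does not depend on $c_0$.

Fix $i\ne j$. The polynomial $f_{ij}$ depends only on $\lambda_{;i,j}$ and is positive on $\Gamma^{n-2}$. (If $n=2$, then $\Gamma^0$ is a point and $f_{12}=1$.) So there is a smooth function $b=b(\lambda_{;i,j})$ on $\Gamma^{n-2}$ with $f_i=f_{ij}\cdot(\lambda_j-b)$. By symmetry $f_j=f_{ij}\cdot(\lambda_i-b)$, and thus
\begin{equation}\label{eq:pair}
f=f_{ij}\cdot(\lambda_i-b)(\lambda_j-b)+(\text{a function of }\lambda_{;i,j}).
\end{equation}
Lemma~\ref{lem:cones} applied to $f_i$ shows that
\begin{equation}\label{eq:graph}
\lambda_{;i}\in\Gamma^{n-1}\iff\lambda_{;i,j}\in\Gamma^{n-2}\text{ and }\lambda_j>b,
\end{equation}
and hence that $b\ge0$. Therefore
\begin{equation}\label{eq:off}
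0<f_j\le\lambda_if_{ij}\qquad\text{on }\Upsilon_1 .
\end{equation}

\subsection{The Diagonal Restriction}
Put $p(x)=f(x\one)$ and $r(x)=p'(x)/n=f_1(x\one)$, so that $r'(x)=(n-1)f_{12}(x\one)$. The sets $\{x:x\one\in\Gamma^n\}$ and $\{x:x\one\in\Upsilon_1\}$ are half-lines $(x_0,\infty)$ and $(x_1,\infty)$ with $x_0\ge x_1\ge0$. We have $p(x_0)=0$, and $r,r'>0$ on $(x_1,\infty)$. Define
\[
\varepsilon=-p(x_1)\ge0,\qquad F=\log(f+\varepsilon).
\]
If $f$ is strictly $\Upsilon$-stable, then $x_0\one\in\Upsilon_1$, so $x_0>x_1$ and $\varepsilon>0$. The next lemma is a Newton-type inequality; compare \cite[Theorem~1.4]{LinC}.

\begin{flemma}\label{lem:newton}
On $(x_1,\infty)$ we have $rr''\le\frac{n-2}{n-1}(r')^2$ and $p+\varepsilon\le(n-1)r^2/r'$.
\end{flemma}

\begin{proof}
The first inequality implies the second. Indeed, $E=(n-1)r^2/r'-p$ then satisfies
\[
E'=r\bigl(n-2-(n-1)rr''/(r')^2\bigr)\ge0,
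\]
and $E\ge-p$, so $E\ge-p(x_1)=\varepsilon$. The first inequality is trivial for $n=2$. For $n\ge3$ it follows by induction from the second inequality for $f_n$, whose diagonal restriction is $r$.
\end{proof}

\subsection{The Concavity Inequality}
For a function $\phi$ of $\lambda_1>0$ and some further $\lambda_i$, let $H\phi$ be its Hessian in the coordinates $(\log\lambda_1,\lambda_2,\lambda_3,\dots)$. Inequality \eqref{eq:key} is the following statement.

\begin{fthm}\label{thm:key}
Let $f$ be $\Upsilon$-stable. Then $HF\le0$ at every $\lambda\in\Gamma^n$ with $\lambda_1=\max_i\lambda_i$.
\end{fthm}

\begin{proof}
We use induction on $n$. The case $n=2$ is covered by Step~1.

\smallskip
\emph{Step 1: the points $\lambda=(t,x,\dots,x)$ with $t\ge x$.}
At such a point $HF$ is invariant under permutations of the last $n-1$ coordinates. So the plane $\{\xi_2=\dots=\xi_n\}$ and the subspace $\{\xi_1=0,\ \sum_i\xi_i=0\}$ are orthogonal for $HF$. For $\xi\ne0$ in the latter, $\partial_\xi f=0$ and $\partial_\xi^2f=-f_{23}|\xi|^2<0$. It remains to consider
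\[
g(t,x)=f(t,x,\dots,x)=p(x)+(t-x)r(x),
\]
where $x>x_1$. Its derivatives in $x$ are
\[
g_x=(n-1)r+(t-x)r',\qquad g_{xx}=(n-2)r'+(t-x)r''.
\]
Put $\gamma=rg_x/r'=(n-1)r^2/r'+(t-x)r$. Lemma~\ref{lem:newton} and $t\ge x$ give
\[
g+\varepsilon\le\gamma,\qquad g_{xx}\le\gamma\,(r'/r)^2 .
\]
By \eqref{eq:off}, $g_x=(n-1)f_2\le(n-1)tf_{12}=tr'$, that is, $\gamma\le tr$. Now differentiate $g$ along the curve $s\mapsto(te^{\tau s},x+\eta s)$ at $s=0$. With $v=\eta r'/r$ we get $\dot g=tr\tau+\gamma v$ and
\[
\ddot g\le tr\tau^2+2tr\tau v+\gamma v^2\le\frac{(tr\tau+\gamma v)^2}{\gamma}\le\frac{\dot g^2}{g+\varepsilon}.
\]
So the second derivative of $\log(g+\varepsilon)$ along the curve is non-positive, as required.

\smallskip
In Steps 2 and 3, let $n\ge3$, let $\lambda\in\Gamma^n$ have $\lambda_1$ as its largest entry, and fix distinct $i,j\ge2$.

\smallskip
\emph{Step 2: $Hb\ge0$ at $\lambda_{;i,j}$.}
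For $\delta>0$, the level set $\{f_i=\delta\}$ in $\Gamma^{n-1}$ is the graph of $b+\delta/f_{ij}$ over $\Gamma^{n-2}$. Consider the point of this graph above $\lambda_{;i,j}$. Since $b<\lambda_j\le\lambda_1$, its largest entry is $\lambda_1$ when $\delta$ is small. Let $G=\log(f_i+\varepsilon')$ be the function that the theorem attaches to $f_i$. By induction $HG\le0$ at this point. As $G$ is constant on the graph and $G_j>0$, differentiating twice along the graph gives $H(b+\delta/f_{ij})\ge0$. Let $\delta\to0$.

\smallskip
\emph{Step 3: averaging two entries.}
For $a\in[0,1]$ and $y,y'>b$, let
\[
m_a(y,y',b)=b+(y-b)^{1-a}(y'-b)^a .
\]
This function is concave in $(y,y',b)$. It is also non-increasing in $b$: with $\rho=(y'-b)/(y-b)$, the AM--GM inequality gives $\partial_bm_a=1-(1-a)\rho^a-a\rho^{a-1}\le0$.

Fix $a$. Let $T$ be the map on $\Gamma^n$ that replaces the $i$-th and $j$-th entries by
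\[
T^i=m_a\bigl(\lambda_i,\lambda_j,b(\lambda_{;i,j})\bigr),\qquad T^j=m_{1-a}\bigl(\lambda_i,\lambda_j,b(\lambda_{;i,j})\bigr),
\]
and keeps the others. It preserves $(\lambda_i-b)(\lambda_j-b)$, so $f\circ T=f$ by \eqref{eq:pair}. It maps $\Gamma^n$ into itself by \eqref{eq:graph} and Lemma~\ref{lem:cones}(2). Step~2 and the two properties of $m_a$ give $HT^i\le0$ and $HT^j\le0$ at $\lambda$. The chain rule for $F=F\circ T$, in the coordinates that define $H$, reads
\[
HF(\lambda)=(dT)^{\top}HF(T\lambda)\,dT+F_i(T\lambda)\,HT^i(\lambda)+F_j(T\lambda)\,HT^j(\lambda).
\]
Since $F_i,F_j>0$, we conclude that $HF(T\lambda)\le0$ implies $HF(\lambda)\le0$.

\smallskip
\emph{Step 4: reduction to Step 1.}
Let $t=\lambda_1$. The set of $x$ with $(t,x,\dots,x)\in\Gamma^n$ is an open half-line containing $t$. The function $f(t,x,\dots,x)$ vanishes at its endpoint and is at least $f(\lambda)$ at $x=t$. So there is $x\le t$ in this half-line with $f(t,x,\dots,x)=f(\lambda)$.

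Suppose that $\lambda\ne(t,x,\dots,x)$. Since $f$ is strictly increasing in each variable on $\Gamma^n$, there are $i,j\ge2$ with $\lambda_i<x<\lambda_j$. Choose $a$ so that $T^i(\lambda)=x$. The entry $T^j(\lambda)$ lies between $\lambda_i$ and $\lambda_j$. Hence $T\lambda$ still has largest entry $t$ and the same value of $f$, and more of its entries equal $x$. After finitely many such moves we reach $(t,x,\dots,x)$. Steps~1 and~3 now give $HF(\lambda)\le0$.
\end{proof}

In particular, we recover the convexity theorem of \cite{LinC}.

\begin{fcor}\label{cor:convex}
The sets $\Gamma^n$ and $\Upsilon_1$ are convex, and $F$ is concave on $\Gamma^n$.
\end{fcor}

\begin{proof}
By \eqref{eq:key}, $F_1>0$ and symmetry, the ordinary Hessian of $F$ is non-positive on all of $\Gamma^n$. The argument of Step~2, applied to $f$ with ordinary Hessians, shows that $\Gamma^n$ is the region above the graph of a function on $\Gamma^{n-1}$ with non-negative Hessian. By induction, starting from $\Gamma^1=(0,\infty)$, all $\Gamma^k$ are convex, and so is $\Upsilon_1$.
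\end{proof}

\subsection{Basic Formulas for Hermitian Matrices}
For a matrix $\Lambda$ with eigenvalues $\lambda$, write $f(\Lambda)=f(\lambda)$. This is a linear combination of principal minors of $\Lambda$, so
\begin{equation}\label{eq:taylor}
f(\operatorname{diag}\lambda+B)=f+\sum_if_iB_{ii}+\sum_{i<j}f_{ij}(B_{ii}B_{jj}-B_{ij}B_{ji})+O(|B|^3).
\end{equation}
In particular, $df$ is positive definite at Hermitian matrices with eigenvalues in $\Upsilon_1$. The following lemma is standard \cite{Dav}.

\begin{flemma}\label{lem:matrix}
Let $U\subset\mathbb R^n$ be convex and symmetric, and let $\widehat U$ be the set of Hermitian matrices with eigenvalues in $U$. The diagonal of a matrix in $\widehat U$ lies in $U$, the set $\widehat U$ is convex, and a concave symmetric function on $U$ defines a concave function on $\widehat U$.
\end{flemma}

\begin{proof}
By Schur's theorem, the diagonal of a Hermitian matrix is a convex combination of permutations of its eigenvalue vector. So it lies in $U$, and a concave symmetric function is at least as large there as at the eigenvalues. For the last two claims, apply this to two matrices in a unitary basis that diagonalizes a given convex combination of them.
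\end{proof}

\section{A Priori Estimates}\label{sec:3}

In this section $f$ is a fixed strictly $\Upsilon$-stable polynomial. Then $\varepsilon>0$, and the closure of $\Gamma^n$ is
\[
\overline\Gamma=\{\lambda\in\Upsilon_1:f(\lambda)\ge0\}.
\]
So $F$ is smooth near $\overline\Gamma$. By continuity, $F$ is concave on $\overline\Gamma$ and \eqref{eq:key} holds there. We abbreviate $f(\omega^{-1}X_u)$ to $f(X_u)$ and study
\begin{equation}\label{eq:psi}
f(X_u)=\psi,
\end{equation}
where $\psi\ge0$ is smooth and $X$ is a $C$-subsolution. By Corollary~\ref{cor:convex}, the eigenvalues of $X$ lie in a compact convex symmetric set $K\subset\Upsilon_1$. Constants are called \emph{uniform} if they depend only on $(M,\omega)$, $f$, $K$ and bounds for $\|X\|_{C^1}$ and $\|\psi\|_{C^2}$. The letter $C$ denotes such a constant.

\begin{flemma}\label{lem:adm}
If $u\in C^2(M)$ solves \eqref{eq:psi}, then the eigenvalues of $X_u$ lie in $\overline\Gamma$ everywhere. In particular $X_u>0$, and the equation is elliptic at $u$.
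\end{flemma}

\begin{proof}
Since $\psi\ge0$, the eigenvalues lie in the open set $\Upsilon_1$ exactly where they lie in the closed set $\overline\Gamma$. This happens at a minimum of $u$, where $X_u\ge X$. As $M$ is connected, it happens everywhere.
\end{proof}

\subsection{The $C^2$ Estimate}
The subsolution enters through an inequality of the type found in \cite{Guan,Sze}.

\begin{flemma}\label{lem:sub}
There are uniform $\kappa\in(0,1)$ and $N\ge1$ with the following property. If $\mu\in K$, and $\lambda\in\overline\Gamma$ satisfies $f(\lambda)\le\max\psi$ and $\lambda_1\ge N$, then
\[
\sum_iF_i(\lambda)(\mu_i-\lambda_i)\ge1+\kappa\sum_iF_i(\lambda).
\]
\end{flemma}

\begin{proof}
Choose $\kappa$ with $K-2\kappa\one\subset\Upsilon_1$. On this compact set $f_1$ has a positive lower bound. Hence for a uniform $R$, the point $\nu=\mu-2\kappa\one+Re_1$ lies in $\Gamma^n$ and satisfies $F(\nu)\ge F(\lambda)+1$. By concavity,
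\[
\sum_iF_i(\mu_i-\lambda_i)\ge1+2\kappa\sum_iF_i-RF_1 .
\]
Since all $\lambda_i$ and $F_i$ are positive, this also gives $(\lambda_1-R)F_1\le\sum_iF_i\mu_i\le C\sum_iF_i$. So $RF_1\le\kappa\sum_iF_i$ once $\lambda_1\ge R+CR/\kappa$.
\end{proof}

\begin{fthm}\label{thm:C2}
There are uniform $A,C>0$ such that every smooth solution of \eqref{eq:psi} satisfies
\[
0<X_u\le Ce^{A(u-\inf u)}\omega .
\]
\end{fthm}

\begin{proof}
Write $\chi=X_u$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n>0$, and let $\log\lambda_1-Au$ attain its maximum at $q$. It suffices to choose $A$ so that $\lambda_1(q)\le N$. Suppose that $\lambda_1(q)>N$.

Take normal coordinates for $\omega$ at $q$ in which $\chi_{i\bar j}(q)=\lambda_i\delta_{ij}$. Since $\chi_{1\bar1}/\omega_{1\bar1}\le\lambda_1$ with equality at $q$, the smooth function
\[
U=\log\chi_{1\bar1}-\log\omega_{1\bar1}-Au
\]
has a local maximum at $q$. We compute at $q$. The terms $\omega_{i\bar j,k\bar l}$ are components of the curvature, so they are bounded. Since $\chi$ is closed, $\chi_{i\bar1,1}=\chi_{1\bar1,i}$ and $\chi_{i\bar i,1\bar1}=\chi_{1\bar1,i\bar i}$.

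Apply $\partial_1\partial_{\bar1}$ to the equation $F(\chi)=h$, where $h=\log(\psi+\varepsilon)$. By \eqref{eq:taylor},
\[
h_{1\bar1}=\sum_iF_i\bigl(\chi_{i\bar i,1\bar1}-\lambda_i\omega_{i\bar i,1\bar1}\bigr)+\sum_{i,j}F_{ij}\,\chi_{i\bar i,1}\overline{\chi_{j\bar j,1}}-\sum_{i\ne j}\frac{f_{ij}}{f+\varepsilon}|\chi_{i\bar j,1}|^2 .
\]
By \eqref{eq:key}, applied to real and imaginary parts, the second sum is at most $-F_1|\chi_{1\bar1,1}|^2/\lambda_1$. All terms of the third sum are non-negative. By \eqref{eq:off}, those with $j=1$ add up to at least $\sum_{i\ne1}F_i|\chi_{1\bar1,i}|^2/\lambda_1$. Therefore
\[
\sum_iF_i\Bigl(\chi_{1\bar1,i\bar i}-\frac{|\chi_{1\bar1,i}|^2}{\lambda_1}\Bigr)\ge-C-C\lambda_1\sum_iF_i .
\]
The left side equals $\lambda_1\mathcal L\log\chi_{1\bar1}$, where $\mathcal L=\sum_iF_i\partial_i\partial_{\bar i}$. The vector $\mu=(X_{1\bar1},\dots,X_{n\bar n})$ lies in $K$ by Lemma~\ref{lem:matrix}, and $u_{i\bar i}=\lambda_i-\mu_i$. So $\lambda_1\ge1$ and Lemma~\ref{lem:sub} give
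\[
0\ge\mathcal LU\ge-C\Bigl(1+\sum_iF_i\Bigr)+A\Bigl(1+\kappa\sum_iF_i\Bigr).
\]
Here $C$ does not depend on $A$, and the choice $A=2C/\kappa$ yields a contradiction.
\end{proof}

\subsection{The $C^0$ Estimate}
The idea of deducing the $C^0$ estimate from such a bound comes from \cite{Wei}; see also \cite{TW}.

\begin{fthm}\label{thm:C0}
Every smooth solution of \eqref{eq:psi} satisfies $\osc u\le C$, and hence $0<X_u\le C\omega$.
\end{fthm}

\begin{proof}
Let $v=u-\inf u$ and $w=e^{-Av}\le1$. Since $X>0$, Theorem~\ref{thm:C2} gives
\[
\ddbar w\ge-Aw\,\ddbar u\ge-AwX_u\ge-C\omega .
\]
So $w+C|z|^2$ is subharmonic in a coordinate ball of uniform size centered at a point where $w=1$. The mean of $w$ over the concentric ball of radius $\rho$ is then at least $1-C\rho^2$. Taking $\rho$ small and uniform, we get $\int_Mw\,\omega^n\ge1/C$.

On the other hand, $X_u>0$ gives $\Delta_\omega u\ge-C$. Green's formula at a maximum of $u$ then gives $\int_M(\sup u-u)\,\omega^n\le C$. Now integrate the inequality
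\[
w\osc u=ve^{-Av}+w(\sup u-u)\le A^{-1}+(\sup u-u). \qedhere
\]
\end{proof}

\subsection{Higher Order Estimates}
We quote the complex Evans--Krylov estimate. The statement below is \cite[Theorem~1.2]{TWWY} applied in local unitary frames; see also \cite{Wang}.

\begin{fthm}[Evans--Krylov estimate]\label{thm:EK}
Let $\mathcal E$ be a compact convex unitarily invariant set of Hermitian matrices. Let $\Phi$ be a smooth unitarily invariant function near $\mathcal E$ that is concave on $\mathcal E$, with $d\Phi$ positive definite on $\mathcal E$. Suppose that $u$ is smooth, that $\omega^{-1}X_u\in\mathcal E$ everywhere, and that $\Phi(\omega^{-1}X_u)=h$. Then $\|u\|_{C^{2,\alpha}}\le C'$, where $\alpha\in(0,1)$ and $C'$ depend only on $(M,\omega)$, $\mathcal E$, $\Phi$ and bounds for $\|X\|_{C^1}$, $\|h\|_{C^1}$ and $\|u\|_{C^0}$.
\end{fthm}

Take $\Phi=F$, and let $\mathcal E$ consist of the matrices with eigenvalues in $\overline\Gamma\cap[0,C]^n$. The hypotheses hold by Corollary~\ref{cor:convex}, Lemmas~\ref{lem:matrix} and~\ref{lem:adm}, and Theorem~\ref{thm:C0}. So smooth solutions of \eqref{eq:psi} with mean zero satisfy a uniform estimate
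\begin{equation}\label{eq:C2a}
\|u\|_{C^{2,\alpha}}\le C .
\end{equation}
Moreover, every $C^{2,\beta}$ solution with $\beta>0$ is smooth, by Lemma~\ref{lem:adm} and Schauder theory.

\section{Continuity Path and the Solvability}\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the polynomial of \eqref{eq:main} at a point where $c_0$ is smallest, and let $\psi=c_0-\min c_0\ge0$. Then $f$ is strictly $\Upsilon$-stable, and \eqref{eq:main} becomes $f(X_u)=\psi$. Recall that $\Upsilon_1$ is the same at all points of $M$.

We deform the class by multiples of $\omega$, as Fang--Ma do in \cite{FMS}, and choose the right-hand side so that the path ends at an explicit solution. For $t\in[0,x_0]$ put
\[
X^{(t)}=X+t\omega,\qquad I(t)=\int_Mf(X^{(t)})\,\omega^n .
\]
Each $X^{(t)}$ is a $C$-subsolution because $\Upsilon_1$ is an upper set. Hence $I'(t)=\int_M\sum_if_i\,\omega^n>0$, and
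\[
s(t)=\frac{I(t)-I(0)}{I(x_0)-I(0)}
\]
increases from $0$ to $1$. Since $X>0$, the eigenvalues of $X^{(x_0)}$ exceed $x_0$, so $f(X^{(x_0)})>0$. Consider the path
\begin{equation}\label{eq:path}
f\bigl(X^{(t)}+\ddbar u\bigr)=\psi_t,\qquad\psi_t=(1-s(t))\,\psi+s(t)\,f(X^{(x_0)})\ge0 .
\end{equation}
At $t=0$ this is \eqref{eq:main}, and at $t=x_0$ it is solved by $u=0$. Let $S$ be the set of $t\in[0,x_0]$ for which \eqref{eq:path} has a smooth solution.

\smallskip
\emph{The set $S$ is closed.} One compact set $K$ serves for all $X^{(t)}$, and the $\psi_t$ are bounded in $C^2$. So \eqref{eq:C2a} holds uniformly in $t$. By the Arzel\`a--Ascoli theorem, a limit point of $S$ carries a $C^{2,\alpha}$ solution, and this solution is smooth.

\smallskip
\emph{The set $S$ is open.} Condition \eqref{eq:int} says that $\int_M\psi\,\omega^n=I(0)$, so $\int_M\psi_t\,\omega^n=I(t)$. By Stokes' theorem, $f(X^{(t)}+\ddbar u)-\psi_t$ therefore has mean zero for every $u\in C^{2,\alpha}$. The linearization in $u$ at a solution is elliptic and has no zeroth order term. Its kernel consists of the constants and its index is zero. Hence it is an isomorphism from the mean zero functions in $C^{2,\alpha}$ onto those in $C^\alpha$, and the implicit function theorem applies.

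\smallskip
Thus $0\in S$, which proves existence. For uniqueness, let $u$ and $v$ be two solutions. By Lemma~\ref{lem:adm}, Corollary~\ref{cor:convex} and Lemma~\ref{lem:matrix}, all forms on the segment from $X_v$ to $X_u$ have eigenvalues in $\Upsilon_1$. Integrating $df$ along this segment turns $f(X_u)-f(X_v)=0$ into a linear elliptic equation $a^{i\bar j}(u-v)_{i\bar j}=0$. By the strong maximum principle, $u-v$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dhym}]
Put $\vartheta=n\pi/2-\theta\in(0,\pi)$, and let $\arccot$ take values in $(0,\pi)$. The polynomial
\[
f(\lambda)=\frac{\Im\bigl(e^{-\sqrt{-1}\theta}\prod_j(1+\sqrt{-1}\lambda_j)\bigr)}{\sin\vartheta}
=\frac{\prod_j\sqrt{1+\lambda_j^2}}{\sin\vartheta}\,\sin\Bigl(\vartheta-\sum_j\arccot\lambda_j\Bigr)
\]
has the form \eqref{eq:poly}, before the normalization $c_{n-1}=0$. The set $\{\sum_j\arccot\lambda_j<\vartheta\}$ is an open upper set, hence connected. The polynomial $f$ is positive on it and vanishes on its boundary, and all entries of its points exceed $\cot\vartheta$. So this set is $\Gamma^n$, and
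\[
\Upsilon_1=\Bigl\{\lambda:\sum_{j\ne i}\arccot\lambda_j<\vartheta\text{ for all }i\Bigr\}\supset\partial\Gamma^n=\Bigl\{\lambda:\sum_j\arctan\lambda_j=\theta\Bigr\}.
\]
Thus $f$ is strictly $\Upsilon$-stable, and the hypotheses say that $X$ is a $C$-subsolution satisfying \eqref{eq:int}. By Theorem~\ref{thm:main}, $f(X_u)=0$ has a unique solution. By Lemma~\ref{lem:adm}, its eigenvalues lie on $\partial\Gamma^n$.
\end{proof}

\end{document}
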